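\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{Rounding fractional overlays of networks at the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two networks on $n$ nodes can be compared through a bijection of their nodes, or through a fractional overlay as in the theory of graph limits. We determine, up to constant factors, how far apart the two resulting distances can be. For the cut distance the largest difference has order $n^{-1/3}(\log n)^{-1/6}$, which improves the bound $17/\sqrt{\log n}$ of Alon. The same quantity is the threshold above which the two cut distances are asymptotically equal. For the edit distance the largest difference has order $n^{-1/2}$. Both upper bounds hold for weighted graphs, and both lower bounds are attained by simple graphs.
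\end{abstract}

\section{Introduction}

To compare two unlabeled networks one must first align their nodes. If each has $n$ nodes, the obvious alignment is a bijection. Graph limit theory works instead with fractional overlays, which may spread a node of one network over several nodes of the other [\citet{bclsv,lovasz12}]. The Gromov--Wasserstein distance rests on the same relaxation [\citet{memoli}]. To turn a statement about overlays into a correspondence between actual nodes, one needs to know how much is lost in returning to bijections.

Write $\hat\delta_\square$ for the cut distance under bijections and $\delta_\square$ for the cut distance under fractional overlays. \citet[Section~5.1]{bclsv} observed that the two can differ. The best bound on their difference known to us is due to Alon,
\begin{equation}\label{eq:alon}
0\le \hat\delta_\square-\delta_\square\le \frac{17}{\sqrt{\log n}};
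\end{equation}
see \citet[Theorem~9.29]{lovasz12}. This guarantees an accuracy of $\eps$ only when $n$ is exponential in $\eps^{-2}$, and it leaves open the true order of the difference.

Here we settle that question. The largest possible difference has order
\[
\eps_n=n^{-1/3}(\log n)^{-1/6}.
\]
In our extremal examples the two distances also differ by a constant factor, so that $\eps_n$ is the exact threshold for their asymptotic equality. We answer the same question for the edit distance, where the order is $n^{-1/2}$.

Our starting point is an idea that \citet{cw} used to analyze misspecified blockmodels. They noticed that their objective depends on a set of co-clusterings only through the support function of that set. Controlling this function by Rademacher complexity gave them a polynomial rate, where regularity arguments had given a logarithmic one. The cut distance depends on an overlay in a similar way. The new difficulty is that a bijection cannot be sampled one node at a time: the choices are tied together along cycles, and cutting these cycles has a price. The rate $\eps_n$ balances this price against the Rademacher term, and our lower bound shows that the trade-off cannot be avoided.

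Section~\ref{sec:setting} defines the distances, and Section~\ref{sec:results} states the comparison theorems. Section~\ref{sec:support} reduces the upper bound for the cut distance to an approximation theorem for support functions, which is proved in Section~\ref{sec:proof}. The extremal graphs are built in Section~\ref{sec:example}, and earlier work is discussed in Section~\ref{sec:discussion}. Appendix~\ref{app:aux} proves three auxiliary lemmas, and Appendix~\ref{app:edit} gives the lower bound for the edit distance.

\section{Overlays and distances}\label{sec:setting}

\subsection{Two ways of aligning networks}

Let $\mathcal A_n$ be the set of symmetric matrices in $[0,1]^{n\times n}$. We identify a simple graph with its adjacency matrix, write $A_i$ for row $i$ of $A$, and put $[n]=\{1,\ldots,n\}$.

\begin{definition}[Overlays]
An \emph{overlay} is a doubly stochastic $n\times n$ matrix $X$. Its entry $X_{ia}$ is the share of node $i$ of the first network that is placed on node $a$ of the second. The set of overlays is $\mathcal X_n$, and the subset of permutation matrices is $\mathcal P_n$.
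\end{definition}

\begin{definition}[{Cut and edit distances [\citet{bclsv,pikhurko}]}]
For real symmetric $n\times n$ matrices $A,B$, let
\begin{align*}
D_\square(X)&=\frac1{n^2}\max_{S,T\subseteq[n]^2}\biggl|\sum_{(i,a)\in S}\sum_{(j,b)\in T}X_{ia}X_{jb}(A_{ij}-B_{ab})\biggr|,\\
D_1(X)&=\frac1{n^2}\sum_{i,a,j,b}X_{ia}X_{jb}\,|A_{ij}-B_{ab}|.
\end{align*}
The minima of $D_\square$ and $D_1$ over $\mathcal X_n$ are $\delta_\square(A,B)$ and $\delta_1(A,B)$. Their minima over $\mathcal P_n$ are $\hat\delta_\square(A,B)$ and $\hat\delta_1(A,B)$.
\end{definition}

Our matrix norms are unnormalized. Thus $\|M\|_1=\sum_{i,j}|M_{ij}|$,
\[
\|M\|_\square=\max_{S,T}\biggl|\sum_{i\in S,\,j\in T}M_{ij}\biggr|,
\qquad
\|M\|_{\infty\to1}=\max_{\|x\|_\infty,\|y\|_\infty\le1}x^TMy\le4\|M\|_\square .
\]
If a permutation $\pi$ places node $u$ of $A$ on node $\pi(u)$ of $B$, we write $B^\pi_{uv}=B_{\pi(u)\pi(v)}$. Its two costs are then $n^{-2}\|A-B^\pi\|_\square$ and $n^{-2}\|A-B^\pi\|_1$.

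\subsection{Standard inequalities}

Throughout, $r_1,r_2,\ldots$ are independent uniform signs. Besides Hoeffding's inequality we use three facts from \citet{lt} and \citet{vershynin}. Khintchine's inequality states that
\begin{equation}\label{eq:khintchine}
\|a\|_2/\sqrt3\le\E\Bigl|\sum_ir_ia_i\Bigr|\le\|a\|_2 .
\end{equation}
For bounded i.i.d.\ random vectors $V_1,\ldots,V_N$, symmetrization and contraction give
\begin{equation}\label{eq:contraction}
\E\sup_{\|a\|_2\le1}\biggl|\sum_{s=1}^N\bigl(|\ip{a}{V_s}|-\E|\ip{a}{V_s}|\bigr)\biggr|\le4\,\E\biggl\|\sum_{s=1}^Nr_sV_s\biggr\|_2 .
\end{equation}
Finally, the Sudakov--Fernique inequality states that if two centered Gaussian processes satisfy $\E(G_s-G_t)^2\le\E(H_s-H_t)^2$ for all $s,t$, then $\E\sup_tG_t\le\E\sup_tH_t$.

\section{Sharp comparison inequalities}\label{sec:results}

\subsection{Cut distance and edit distance}

\begin{theorem}[Cut distance]\label{th:cut}
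Let $\eps_n=n^{-1/3}(\log n)^{-1/6}$. There are universal constants $C,c>0$ such that:
\begin{enumerate}
\item[(1)] for all $n\ge2$ and all $A,B\in\mathcal A_n$,
\[
\hat\delta_\square(A,B)\le\delta_\square(A,B)+C\eps_n;
\]
\item[(2)] for all sufficiently large $n$, there are simple graphs $A,B$ on $n$ nodes with
\[
\hat\delta_\square(A,B)\ge\tfrac{301}{300}\,\delta_\square(A,B)+c\,\eps_n .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Edit distance]\label{th:edit}
There is a universal constant $c>0$ such that:
\begin{enumerate}
\item[(1)] for all $n$ and all $A,B\in\mathcal A_n$, we have $\hat\delta_1(A,B)\le\delta_1(A,B)+25n^{-1/2}$;
\item[(2)] for all sufficiently large $n$, there are simple graphs $A,B$ on $n$ nodes with $\hat\delta_1(A,B)\ge\delta_1(A,B)+cn^{-1/2}$.
\end{enumerate}
\end{theorem}

The upper bounds are proved in Sections~\ref{sec:support} and~\ref{sec:proof}. The lower bounds are proved in Section~\ref{sec:example} and Appendix~\ref{app:edit}.

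\subsection{Remarks on Theorems \ref{th:cut} and \ref{th:edit}}

\begin{remark}
Theorem~\ref{th:cut} locates the threshold for asymptotic equality. By part (1), $\delta_\square/\hat\delta_\square\to1$ along every sequence of pairs with $\hat\delta_\square/\eps_n\to\infty$. By part (2), there are pairs with $\hat\delta_\square\ge c\eps_n$ and $\delta_\square/\hat\delta_\square\le300/301$.
\end{remark}

\begin{remark}
Replacing every node by $m$ twins leaves $\delta_\square$ unchanged, and $\hat\delta_\square$ then tends to $\delta_\square$ as $m\to\infty$ [\citet[Section~2.3]{bclsv}]. Theorem~\ref{th:cut} bounds the error in this limit by $C\eps_{mn}$.
\end{remark}

\begin{remark}
The proof of Theorem~\ref{th:edit}(1) uses only that the costs $|A_{ij}-B_{ab}|$ lie in $[0,1]$. It therefore covers every quadratic assignment objective with costs in $[0,1]$, including those of Gromov--Wasserstein type.
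\end{remark}

\section{Approximation of overlays by permutations}\label{sec:support}

\subsection{Relating the cut distance to support functions}

A set $S$ of overlaid pairs selects a fractional cluster in each network. We record the connections of these two clusters to every node.

\begin{definition}[The set $\mathcal F_X$ and its support function]
Fix $A,B\in\mathcal A_n$. For $e=(i,a)$ put $v_e=(A_i,B_a)\in[0,1]^{2n}$. For a nonnegative $n\times n$ matrix $X$, let
\[
\mathcal F_X=\biggl\{\frac1{n^2}\sum_{e\in S}X_ev_e:S\subseteq[n]^2\biggr\}.
\]
With $z_+=\max(z,0)$, the support function of this set is
\[
h_X(\Gamma)=\max_{F\in\mathcal F_X}\ip{\Gamma}{F}=\frac1{n^2}\sum_eX_e\ip{\Gamma}{v_e}_+ .
\]
We compare two such matrices by the pseudometric
\[
\Delta(X,Y)=\sup_{\Gamma\in[-1,1]^{2n}}|h_X(\Gamma)-h_Y(\Gamma)|.
\]
\end{definition}

The cost $D_\square$ is a maximum of quadratic functions of $X$, whereas $h_X(\Gamma)$ is linear in $X$. It is nevertheless enough to control the latter.

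\begin{lemma}\label{le:reduction}
For all $X,Y\in\mathcal X_n$, we have $|D_\square(X)-D_\square(Y)|\le2\Delta(X,Y)$.
\end{lemma}

\begin{proof}
For overlays $X,Z$, define $D(X,Z)$ by the formula for $D_\square(X)$ with $Z_{jb}$ in place of $X_{jb}$. Since $A$ and $B$ are symmetric, $D(X,Z)=D(Z,X)$. Given $T\subseteq[n]^2$, let $\Gamma_T=(x,y)$, where
\[
x_j=\sum_{b:(j,b)\in T}Z_{jb},\qquad y_b=-\sum_{j:(j,b)\in T}Z_{jb}.
\]
This vector lies in $[-1,1]^{2n}$ and does not depend on $X$. Maximizing over $S$ first gives
\[
D(X,Z)=\max_T\max\{h_X(\Gamma_T),h_X(-\Gamma_T)\}.
\]
Hence $|D(X,Z)-D(Y,Z)|\le\Delta(X,Y)$. Apply this with $Z=X$ and with $Z=Y$, and add.
\end{proof}

\subsection{A general rounding theorem}

By Lemma~\ref{le:reduction}, Theorem~\ref{th:cut}(1) follows from the next result, applied to an overlay that minimizes $D_\square$.

\begin{theorem}\label{th:main}
There is a universal constant $C$ with the following property. For all $n\ge2$, all $A,B\in\mathcal A_n$ and every $X\in\mathcal X_n$, some $P\in\mathcal P_n$ satisfies $\Delta(X,P)\le C\eps_n$.
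\end{theorem}

The theorem can be read as a statement about convex bodies.

\begin{corollary}
For every overlay $X$ there is a permutation matrix $P$ such that the convex hulls of $\mathcal F_X$ and $\mathcal F_P$ are within Hausdorff distance $C\eps_n$ in the $\ell_1$ norm. The order $\eps_n$ cannot be improved.
\end{corollary}

\begin{proof}
A compact convex set lies within $\ell_1$ distance $t$ of another if and only if its support function exceeds that of the other by at most $t\|\Gamma\|_\infty$ at every $\Gamma$. The Hausdorff distance therefore equals $\Delta(X,P)$. Now take the graphs of Theorem~\ref{th:cut}(2) and an optimal $X$. Lemma~\ref{le:reduction} gives $\Delta(X,P)\ge c\eps_n/2$ for every $P$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

We write the overlay as an average of permutations and merge these two at a time, following the rounding scheme of \citet{afk}. We add two things to that scheme. A Rademacher bound controls the whole support function during each merge. A coupling of the random choices then makes the resulting defects cheaper to repair, by a factor of order $\sqrt{\log n}$.

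Theorems~\ref{th:main} and~\ref{th:edit}(1) are trivial for $n<16$. We assume $n\ge16$ and put $\nu=\lfloor\frac14\log_2n\rfloor$, so that $\nu\ge1$ and $4^\nu\le\sqrt n$.

\subsection{Halving the number of permutations}

\begin{proposition}\label{prop:halving}
Let $m$ be even, let $\ell$ be a positive integer, and let $X$ be the average of $m$ permutation matrices, not necessarily distinct. There is a random average $X'$ of $m/2$ permutation matrices such that
\begin{align}
\E\,\Delta(X,X')&\le8\sqrt{\frac{\ell}{mn}}+\frac2{\ell\sqrt\nu}+\frac{1\{\ell<n\}}{\sqrt n},\label{eq:halfcut}\\
\E\,D_1(X')&\le D_1(X)+\frac{4\ell}{mn}+\frac2\ell .\label{eq:halfedit}
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:edit}(1)]
By Birkhoff's theorem, the averages of $2^s$ permutation matrices, $s\ge1$, are dense in $\mathcal X_n$. Since $\Delta$ and $D_1$ are continuous and $\mathcal P_n$ is finite, it suffices to treat such an average with bounds that do not depend on $s$. We apply Proposition~\ref{prop:halving} for $m=2^s,\ldots,4,2$ in turn. Each time we fix an outcome at which the relevant quantity is at most its expectation. The last step produces a permutation matrix $P$.

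For Theorem~\ref{th:main}, take $\ell=\lceil(mn/\nu)^{1/3}\rceil\le2(mn/\nu)^{1/3}$. The first two terms of \eqref{eq:halfcut} add up to at most $14(mn)^{-1/3}\nu^{-1/6}$. The third vanishes unless $m<n^3$. Summing over $m$, we get
\[
\Delta(X,P)\le56\,n^{-1/3}\nu^{-1/6}+3n^{-1/2}\log_2n\le C\eps_n .
\]
For Theorem~\ref{th:edit}(1), take $\ell=\lceil\sqrt{mn}\,\rceil$. The loss in \eqref{eq:halfedit} is then at most $10(mn)^{-1/2}$, and these losses sum to less than $25n^{-1/2}$.
\end{proof}

\subsection{Constructing the merged overlay}

We use a one-sided form of the weak regularity lemma of \citet{fk}, proved in Appendix~\ref{app:fk}. It is responsible only for the logarithmic factor in $\eps_n$.

\begin{lemma}\label{le:fk}
Every set $J\subseteq[n]$ has a partition into at most $2^\nu$ classes such that
\[
\sum_{i\in J}|\ip{A_i-\bar A_i}{x}|\le\frac{|J|\,n}{\sqrt\nu}\qquad\text{for all }x\in[-1,1]^n,
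\]
where $\bar A_i$ is the average of the rows of $A$ over the class of $i$.
\end{lemma}

Regard each of the $m$ permutations as a perfect matching between the nodes of $A$, on the left, and those of $B$, on the right. We treat the $mn$ edges of these matchings as distinct. Then $X=m^{-1}\sum_e\mathbf 1_e$, where $\mathbf 1_e$ is the matrix with a single one in position $e$. Group the matchings into $m/2$ pairs, and carry out the following steps independently for each pair $(P,P')$.

\medskip\noindent\emph{Step 1: cutting.}
Direct the edges of $P$ from left to right and those of $P'$ from right to left. They form disjoint directed cycles. Call a cycle with $t$ left nodes \emph{short} if $t\le\ell$. On every other cycle choose $\lceil t/\ell\rceil\le2t/\ell$ left nodes, called \emph{junctions}, that divide it into directed \emph{segments} of at most $2\ell$ edges. Each segment begins with an edge of $P$ and ends with an edge of $P'$. The set $J$ of junctions satisfies $|J|\le2n/\ell$, and it is empty if $\ell\ge n$.

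\medskip\noindent\emph{Step 2: coupling.}
Partition $J$ by Lemma~\ref{le:fk}. The \emph{type} of a segment is the ordered pair formed by the classes of its first and last nodes. Join segments of equal type into couples, leaving at most one segment of each type single. There are then at most $4^\nu\le\sqrt n$ single segments. A \emph{block} is a short cycle, a couple or a single segment, so that every block has at most $4\ell$ edges. Set $\sigma_e=1$ on $P$ and $\sigma_e=-1$ on $P'$, and then reverse these signs on the second segment of every couple.

\medskip\noindent\emph{Step 3: choosing.}
Give each block $\beta$ an independent sign $r_\beta$, and keep an edge $e\in\beta$ if $r_\beta\sigma_e=1$. Each segment or short cycle thus keeps either its edges from $P$ or its edges from $P'$. The two segments of a couple make opposite choices.

\medskip\noindent\emph{Step 4: repairing.}
Every node other than a junction now has degree one. For a segment $Q$, put $\zeta(Q)=1$ if it keeps its edges from $P$, and $\zeta(Q)=-1$ otherwise. A junction at which $Q$ begins and $Q'$ ends has degree
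\[
1+\tfrac12\bigl(\zeta(Q)-\zeta(Q')\bigr)\in\{0,1,2\}.
\]
Define the excess of a class as its number of junctions of degree two minus its number of degree zero. A segment $Q$ adds $\zeta(Q)/2$ to the excess of its first class and $-\zeta(Q)/2$ to that of its last. The contributions of a couple cancel. Hence the excesses sum to zero, and their absolute values sum to at most $\sqrt n$.

We can therefore pair the junctions of degree two with those of degree zero so that all but at most $\sqrt n$ of the pairs lie within a class. For each such pair $(i,i')$, move one kept edge $(i,a)$ to $(i',a)$. The result is a perfect matching.

\medskip
Let $X'$ be the average of these $m/2$ perfect matchings, and let
\begin{equation}\label{eq:Y}
Y=X+\frac1m\sum_\beta r_\beta\sum_{e\in\beta}\sigma_e\mathbf 1_e
\end{equation}
be the corresponding average before the repair. Here $\beta$ runs over the blocks of all pairs.

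\subsection{Bounding the two errors}

Proposition~\ref{prop:halving} is obtained by adding the bounds of the next two lemmas.

\begin{lemma}[Error of the random choice]
We have $\E\,\Delta(X,Y)\le8\sqrt{\ell/(mn)}$ and $\E\,D_1(Y)\le D_1(X)+4\ell/(mn)$.
\end{lemma}

\begin{proof}
Put $f_\beta(\Gamma)=\sum_{e\in\beta}\sigma_e\ip{\Gamma}{v_e}_+$. By \eqref{eq:Y}, $h_Y-h_X=(mn^2)^{-1}\sum_\beta r_\beta f_\beta$. This process is symmetric in law and vanishes at $\Gamma=0$, so removing the absolute value from its supremum costs at most a factor of two in expectation. Let $\xi_\beta$ and $\xi_e$ be independent standard Gaussians. As $\xi_\beta$ has the law of $r_\beta|\xi_\beta|$, Jensen's inequality gives
\begin{equation}\label{eq:gauss}
\E\,\Delta(X,Y)\le\frac{2\sqrt{\pi/2}}{mn^2}\,\E\sup_{\Gamma\in[-1,1]^{2n}}\sum_\beta\xi_\beta f_\beta(\Gamma).
\end{equation}
The map $z\mapsto z_+$ is $1$-Lipschitz and a block has at most $4\ell$ edges. By Cauchy--Schwarz,
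\[
\sum_\beta\bigl(f_\beta(\Gamma)-f_\beta(\Gamma')\bigr)^2\le4\ell\sum_e\ip{\Gamma-\Gamma'}{v_e}^2 .
\]
The Sudakov--Fernique inequality therefore bounds the expected supremum in \eqref{eq:gauss} by
\[
2\sqrt\ell\;\E\sup_\Gamma\sum_e\xi_e\ip{\Gamma}{v_e}
=2\sqrt\ell\;\E\Bigl\|\sum_e\xi_ev_e\Bigr\|_1
\le2\sqrt\ell\cdot2n\sqrt{2mn/\pi},
\]
because each of the $2n$ coordinates is Gaussian with variance at most $mn$. This proves the first claim.

For the second, substitute \eqref{eq:Y} into the quadratic form $D_1$. Terms linear in the signs have mean zero, as do products from different blocks. There remain at most $4\ell\cdot mn$ ordered pairs of edges in a common block, and each contributes at most $(mn)^{-2}$.
\end{proof}

\begin{lemma}[Error of the repair]
For every outcome of the signs,
\[
\Delta(Y,X')\le\frac2{\ell\sqrt\nu}+\frac{1\{\ell<n\}}{\sqrt n},\qquad D_1(X')\le D_1(Y)+\frac2\ell .
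\]
\end{lemma}

\begin{proof}
If $\ell\ge n$, then $X'=Y$. Otherwise fix $\Gamma=(x,y)\in[-1,1]^{2n}$. Moving $(i,a)$ to $(i',a)$ changes the support function at $\Gamma$ by at most $2(mn^2)^{-1}|\ip{A_i-A_{i'}}{x}|$. For a move within a class,
\[
|\ip{A_i-A_{i'}}{x}|\le|\ip{A_i-\bar A_i}{x}|+|\ip{A_{i'}-\bar A_{i'}}{x}|.
\]
For any other move the left side is at most $n$. Each junction takes part in at most one move. By Lemma~\ref{le:fk}, the moves for one pair of matchings thus satisfy
\[
\sum_{\text{moves}}|\ip{A_i-A_{i'}}{x}|\le\frac{2n^2}{\ell\sqrt\nu}+n^{3/2}.
\]
Summing over the $m/2$ pairs gives the first claim.

Each pair of matchings needs at most $|J|/2\le n/\ell$ moves. Hence $X'=Y'+Z$, where $0\le Y'\le Y$ entrywise and $Z\ge0$ has total mass at most $n/\ell$. Since $X'$ has total mass $n$ and all costs lie in $[0,1]$, we get $D_1(X')\le D_1(Y')+2/\ell\le D_1(Y)+2/\ell$.
\end{proof}

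\section{An extremal pair of networks}\label{sec:example}

We now prove Theorem~\ref{th:cut}(2). The nodes of the two networks will alternate around each of $k$ loops. An overlay can send half of every node to each of its two neighbors. A bijection that stays within a loop must instead have a net rotation, and this can be detected by a cut. A bijection that leaves many loops is expensive, because different loops are kept far apart.

\subsection{Construction}

Let $n$ be large and $d=\lceil20\log n\rceil$. Let $L$ be the largest multiple of $4$ with $16L^3d\le n$, and set
\[
k=L^2d,\qquad N=kL,\qquad q=N/d,\qquad\theta=\tfrac1{30},\qquad\eta=\tfrac1{16}.
\]
Then $N\le n/16$ and $N\sim n/16$. The scale of the example is
\begin{equation}\label{eq:lambda}
\lambda=\frac{\theta N^2}{\sqrt k}=\frac{\theta Nk}{\sqrt d}=\theta N^{5/3}d^{-1/6}\asymp n^2\eps_n .
\end{equation}
We need a binary code and a nearly Euclidean image of a cube, of the kind introduced by \citet{kashin}. Both are obtained by random choice in Appendix~\ref{app:vectors}.

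\begin{lemma}\label{le:vectors}
For large $n$ there exist:
\begin{enumerate}
\item[(1)] $p_1,\ldots,p_k\in\{\pm1\}^d$ with $\sum_jp_j=0$ and $\|p_j-p_{j'}\|_2^2\ge d$ for $j\ne j'$;
\item[(2)] $u_1,\ldots,u_k\in\{\pm1\}^N$ such that
\[
\mathcal K=\Bigl\{\bigl(\sqrt k\,\ip{u_j}{z}/N\bigr)_{j=1}^k:z\in[-1,1]^N\Bigr\}
\]
contains $[-\frac12,\frac12]^k$, and $\|x\|_2^2\le4k$ for all $x\in\mathcal K$.
\end{enumerate}
\end{lemma}

Let $\gamma(t)=(\gamma_1(t),\gamma_2(t))$, for $t\in\mathbb Z_{2L}$, traverse the boundary of the square $[0,L/2]^2$ counterclockwise in unit steps from the origin. The corners occur at even $t$. Thus for odd $t$ the point $\gamma(t)$ is the midpoint of $\gamma(t-1)$ and $\gamma(t+1)$. For odd $t$, put $\chi(t)=\ip{(1,1)}{\gamma(t+1)-\gamma(t)}$. This equals $1$ for $0<t<L$ and $-1$ for $L<t<2L$. It follows that
\begin{equation}\label{eq:balance}
\sum_{t\text{ even}}\gamma(t)=\sum_{t\text{ odd}}\gamma(t),\qquad\sum_{t\text{ odd}}\chi(t)=0 .
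\end{equation}

We define symmetric matrices $A,B$ with entries in $[-2,2]$. There are $N$ \emph{row nodes}. In $A$ they are named $(j,t)$ with $j\in[k]$ and $t$ even. In $B$ they are named $(j,t)$ with $t$ odd. We call $j$ the \emph{loop} of the node. There are also $7N$ \emph{column nodes}, whose entries against row $(j,t)$ are as follows.
\begin{enumerate}
\item[(1)] \emph{Address columns} form $d$ groups of size $q$. In both matrices the entry in group $s$ is $p_{js}+s/d$.
\item[(2)] \emph{Position columns} form four groups of size $N$. In both matrices the entries in the four groups are $\theta k^{-1/2}$ times $\gamma_1(t)$, $-\gamma_1(t)$, $\gamma_2(t)$ and $-\gamma_2(t)$.
\item[(3)] There are $2N$ \emph{signal columns}. The entries are zero in $A$, and form the vector $\theta\eta\chi(t)(u_j,-u_j)$ in $B$.
\end{enumerate}
All entries not fixed by these rules and by symmetry are zero. In particular, the remaining $n-8N\ge n/2$ nodes are isolated.

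Give the isolated nodes color $0$. Use colors $1,\ldots,7$ for the row nodes, the address columns, the four position groups and the signal columns. Write $\operatorname{col}(u)$ for the color of $u$, and put $\Lambda_{uv}=64(\operatorname{col}(u)+\operatorname{col}(v))$. Adding $\Lambda$ to both matrices does not change the cost of an overlay that preserves colors. By the next lemma, proved in Appendix~\ref{app:colors}, it lets us ignore all other permutations.

\begin{lemma}\label{le:colors}
For every permutation $\pi$ there is a color-preserving permutation $\pi_0$ with
$\|(A+\Lambda)-(B+\Lambda)^\pi\|_\square\ge\|A-B^{\pi_0}\|_\square$.
\end{lemma}

\subsection{Comparing the two costs}

Consider a color-preserving overlay that is a permutation off the row nodes, and let $X$ be its restriction to the row nodes. Its nonzero differences lie in a rows-by-columns block and in the transpose of that block. So $n^2D_\square$ is twice the cut norm of the block, with the pairs of rows weighted by $X$.

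Let $e$ pair row $(j',t')$ of $A$ with row $(j,t)$ of $B$. The sum of its differences over a set of position and signal columns is $(\lambda/N)\psi_e(g,x)$, where
\[
\psi_e(g,x)=\ip{g}{\gamma(t')-\gamma(t)}-\eta\chi(t)x_j
\]
and $(g,x)\in[-1,1]^2\times\mathcal K$ depends only on the set. Every extreme point of $[-1,1]^2\times\mathcal K$ arises from some set. This holds however the columns are permuted, because position columns of one color are identical and signal columns vanish in $A$. By \eqref{eq:balance}, $\sum_eX_e\psi_e=0$. The largest absolute partial sum of these terms is therefore $\frac12\sum_eX_e|\psi_e|$. By convexity,
\begin{equation}\label{eq:Psi}
n^2D_\square\ge\lambda\Psi(X),\qquad\text{where }\;\Psi(X)=\frac1N\max_{g\in[-1,1]^2,\ x\in\mathcal K}\sum_eX_e|\psi_e(g,x)| .
\end{equation}
Equality holds if the overlaid entries agree on all address columns.

\begin{lemma}[The fractional cost]\label{le:frac}
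Some color-preserving overlay has $n^2D_\square\le(1+\frac1{256})\lambda$.
\end{lemma}

\begin{proof}
Divide row $(j,t)$ of $B$ equally between rows $(j,t-1)$ and $(j,t+1)$ of $A$, and fix all other nodes. Then \eqref{eq:Psi} is an equality. Put $w=\ip{g}{\gamma(t+1)-\gamma(t)}\in[-1,1]$ and $z=\eta\chi(t)x_j$. This row contributes
\[
\tfrac12|w-z|+\tfrac12|w+z|=\max(|w|,|z|)\le1+z^2/4 .
\]
Hence $N\Psi\le N+L\eta^2\max_{x\in\mathcal K}\|x\|_2^2/4\le N(1+\eta^2)$.
\end{proof}

\begin{lemma}[The cost of a bijection]\label{le:int}
Every color-preserving permutation $\pi$ satisfies $\|A-B^\pi\|_\square\ge(1+\frac1{128})\lambda$.
\end{lemma}

\begin{proof}
Call loop $j$ \emph{closed} if all its rows in $B$ are matched to rows of loop $j$ in $A$.

\medskip\noindent\emph{Case 1: fewer than $k/2$ loops are closed.}
At least $k/2$ rows are then matched across loops. Let $M$ be the block of $A-B^\pi$ formed by the row nodes and the address columns. We have $\|A-B^\pi\|_\square\ge2\|M\|_\square\ge\frac12\|M\|_{\infty\to1}$.

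An address column in group $s$ has sum $Ns/d$ in both matrices. If at least $q/2$ address columns change group under $\pi$, then the column sums show that
\[
\|M\|_{\infty\to1}\ge\frac q2\cdot\frac Nd=\frac{N^2}{2d^2}\ge4\lambda
\]
for large $n$. Otherwise, select from each group $q/2$ columns that stay in that group. Give those in group $s$ the random sign $r_s$, and give all other columns weight zero. A row matched across loops $j'$ and $j$ has weighted sum $\frac q2\sum_sr_s(p_{j's}-p_{js})$. By \eqref{eq:khintchine}, Lemma~\ref{le:vectors} and \eqref{eq:lambda},
\[
\|M\|_{\infty\to1}\ge\frac k2\cdot\frac q2\sqrt{\frac d3}\ge\frac{Nk}{7\sqrt d}\ge4\lambda .
\]
Either way, $\|A-B^\pi\|_\square\ge2\lambda$.

\medskip\noindent\emph{Case 2: at least $k/2$ loops are closed.}
For a matched pair $e$ of rows $(j',t')$ and $(j,t)$, put $\kappa_e=\|\gamma(t')-\gamma(t)\|_\infty$. Since $t'-t$ is odd, $\kappa_e$ is a positive integer. Let $\rho_e$ be the odd integer with $\rho_e\equiv t'-t\pmod{2L}$ and $|\rho_e|\le L$. Considering points on the same, adjacent and opposite sides of the square shows that $|\rho_e|\le2\kappa_e$. Consequently $\rho_e=\pm1$ if $\kappa_e=1$, and $|\rho_e|\le4(\kappa_e-1)$ if $\kappa_e\ge2$.

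Fix a closed loop $j$. With sums taken over its $L$ pairs, put
\[
\omega_j=\sum_e(\kappa_e-1),\qquad\tau_j=\sum_{e:\kappa_e=1}\rho_e .
\]
As $t'$ runs through the even residues and $t$ through the odd ones, $\sum_e\rho_e\equiv L\pmod{2L}$. Thus $|\sum_e\rho_e|\ge L$, and so
\begin{equation}\label{eq:winding}
|\tau_j|\ge L-4\omega_j .
\end{equation}

Set $x_j=-\frac12\operatorname{sign}(\tau_j)$ on closed loops and $x_j=0$ on the others. Then $x\in\mathcal K$. We bound $N\Psi$ from below by the average over the two choices $((1,1),x)$ and $((1,-1),0)$. Since $\frac12|w_1+w_2|+\frac12|w_1-w_2|=\|w\|_\infty$, a pair would contribute exactly $\kappa_e$ to this average if $x_j$ were zero. In particular, a loop that is not closed contributes at least $L$.

On a closed loop, a pair with $\kappa_e=1$ has
\[
|\psi_e((1,1),x)|=|\chi(t)(\rho_e-\eta x_j)|=1-\eta x_j\rho_e .
\]
The loop has at most $\omega_j$ other pairs, and each contributes at least $\kappa_e-\eta/4$ to the average. By \eqref{eq:winding}, the loop contributes at least
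\[
L+\omega_j+\frac\eta4|\tau_j|-\frac\eta4\omega_j\ \ge\ L\Bigl(1+\frac\eta4\Bigr)+\Bigl(1-\frac{5\eta}4\Bigr)\omega_j\ \ge\ L\Bigl(1+\frac\eta4\Bigr).
\]
Therefore $\Psi\ge1+\eta/8$, and \eqref{eq:Psi} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cut}(2)]
The entries of $A+\Lambda$ and $B+\Lambda$ lie in $[-2,898]$. Adding $2$ to every entry and dividing by $900$ yields $A',B'\in\mathcal A_n$. Put $\mu=\lambda/(900n^2)\asymp\eps_n$. Lemmas \ref{le:colors}--\ref{le:int} give
\[
\delta_\square(A',B')\le\tfrac{257}{256}\mu,\qquad\hat\delta_\square(A',B')\ge\tfrac{129}{128}\mu .
\]

Draw a simple graph $G$ with independent edges of probabilities $A'_{uv}$. For fixed $S,T\subseteq[n]$, Hoeffding's inequality shows that the off-diagonal sum of $G-A'$ over $S\times T$ exceeds $2n^{3/2}$ in absolute value with probability at most $2e^{-4n}$. There are $4^n$ choices of $(S,T)$, and the diagonal contributes at most $n$. Hence some $G$ has $\|G-A'\|_\square\le3n^{3/2}$. Choose $H$ for $B'$ in the same way.

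Any matrix $M$ satisfies $|x^TMy|\le\|M\|_\square$ for $x,y\in[0,1]^n$. Replacing $(A',B')$ by $(G,H)$ therefore changes the cost of every overlay by at most $6n^{-1/2}=o(\mu)$. Since $\frac{301}{300}\cdot\frac{257}{256}<\frac{129}{128}$, the graphs $G$ and $H$ have the required property.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have determined the order of the largest difference between the bijective and fractional versions of the cut and edit distances. To our knowledge neither order was known before. We have not tried to optimize the constants.

Most earlier comparisons bound one distance by a function of the other. \citet[Theorem~2.3]{bclsv} proved that $\hat\delta_\square\le32\delta_\square^{1/67}$, and \citet[Conjecture~9.28]{lovasz12} conjectured that $\hat\delta_\square\le2\delta_\square$. \citet{bgg} recently gave a further bound in terms of $\delta_\square$ alone. They also found graphs on $145$ nodes for which the ratio is at least two. Their example, like ours, uses markers to restrict the useful bijections and an overlay that splits nodes in half. For the edit distance, \citet{pikhurko} proved that $\hat\delta_1\le3\delta_1$. Bounds of this kind concern a different question from \eqref{eq:alon}, since they do not force the difference to vanish as $n$ grows. Theorem~\ref{th:cut} implies Lov\'asz's inequality whenever $\delta_\square\ge C\eps_n$, but does not decide it at smaller distances.

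The passage to support functions and their control by Rademacher complexity come from \citet{cw}. \citet{choi17} sharpened their rate by recording the connections of a cluster to every node, as our sets $\mathcal F_X$ do. \citet{rv} used symmetrization to bound the cut norm of a random submatrix. In these works the nodes are sampled independently, and the latter two obtain errors of order $n^{-1/2}$, up to logarithmic factors. Section~\ref{sec:example} shows that this rate is unattainable when the sample must be a bijection.

Merging matchings by cutting long cycles and tossing a coin for each piece is due to \citet{afk}, who used it to preserve a list of linear constraints approximately. Theorem~\ref{th:edit}(1) is a direct calculation with their scheme, and the main contribution of that theorem is its lower bound. For the cut distance, the coupling in Step~2 is what gives the exact order. Without it each repair is charged a constant, and the same proof yields only $O(n^{-1/3})$.

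Our extremal graphs use about $\log n$ dimensions to keep their loops apart. It would be of interest to find the optimal rate for networks with low-dimensional latent structure, where repairs should be cheaper.

\appendix

\section{Proofs of auxiliary lemmas}\label{app:aux}

\subsection{Proof of Lemma \ref{le:fk}}\label{app:fk}

Assume that $J$ is nonempty, restrict all matrices to the rows in $J$, and start from a single class. Suppose that the inequality fails for some $x$. Let $s_i\in\{\pm1\}$ be the sign of $\ip{A_i-\bar A_i}{x}$. Split every class according to $s_i$, and let $\bar A'$ be the new matrix of averages. Since $s$ is constant on the new classes,
\[
s^T(\bar A'-\bar A)x=s^T(A-\bar A)x>|J|n/\sqrt\nu .
\]
Averaging is an orthogonal projection for the Frobenius norm $\|\cdot\|_F$. By Pythagoras' theorem and Cauchy--Schwarz,
\[
\|\bar A'\|_F^2-\|\bar A\|_F^2=\|\bar A'-\bar A\|_F^2>|J|n/\nu .
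\]
As $\|\bar A\|_F^2$ always lies in $[0,|J|n]$, fewer than $\nu$ splits can occur. \qed

\subsection{Proof of Lemma \ref{le:vectors}}\label{app:vectors}

For (1), take $k/2$ independent uniform vectors in $\{\pm1\}^d$ together with their negatives. By Hoeffding's inequality, any two of these differ in fewer than $d/4$ coordinates with probability at most $e^{-d/8}\le n^{-5/2}$. A union bound over fewer than $n^2$ pairs proves the claim.

For (2), choose the $u_j$ independently and uniformly, and put $V_s=(u_{1s},\ldots,u_{ks})$. The support function of the convex set $\mathcal K$ at a unit vector $a$ is $\sqrt k\,N^{-1}\sum_s|\ip{a}{V_s}|$. The right side of \eqref{eq:contraction} is at most $4\sqrt{kN}=4N/\sqrt L=o(N)$. Together with \eqref{eq:khintchine}, this shows that for some choice of the $u_j$ the support function lies between $\sqrt k/2$ and $2\sqrt k$ on the whole unit sphere. Hence $\mathcal K$ lies between the centered Euclidean balls of these radii. The smaller ball contains $[-\frac12,\frac12]^k$. \qed

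\subsection{Proof of Lemma \ref{le:colors}}\label{app:colors}

Let $W$ be the set of nodes whose color is changed by $\pi$. Let $\pi_0$ be a color-preserving permutation that agrees with $\pi$ outside $W$. Choose $S,T$ and a sign $\zeta$ such that $\zeta(A-B^{\pi_0})$ has sum $\|A-B^{\pi_0}\|_\square$ over $S\times T$. The columns of color $0$ vanish in this matrix, so we may include them in $T$. Then $|T|\ge n/2$.

Put $w_u=\zeta(\operatorname{col}(u)-\operatorname{col}(\pi(u)))$. These integers sum to zero and are nonzero exactly on $W$, so $\sum_u(w_u)_+\ge|W|/2$. Let
\[
S'=(S\setminus W)\cup\{u:w_u>0\},\qquad T'=T\cup W .
\]
The sum of $\zeta(\Lambda-\Lambda^\pi)$ over $S'\times T'$ is
\[
64\Bigl(|T'|\sum_{u\in S'}w_u+|S'|\sum_{v\in T'}w_v\Bigr)=64|T'|\sum_u(w_u)_+\ge16n|W| .
\]
The sum of $A-B^\pi$ over $S'\times T'$ and the sum of $A-B^{\pi_0}$ over $S\times T$ differ only through positions with an index in $W$. There are at most $2n|W|$ such positions, and each changes the sum by at most $8$. This loss is no larger than the gain from $\Lambda$. \qed

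\section{Proof of Theorem \ref{th:edit}(2)}\label{app:edit}

Let $n$ be large, and let $L$ be the largest power of two with $N=L^2\le n/2000$. Divide the nodes into a set $U=[L]\times\mathbb Z_L$ of size $N$ and its complement $\Omega$. We first make $\Omega$ rigid, using the robust asymmetry of random graphs [cf.\ \citet{ksv}].

\begin{lemma}\label{le:rigid}
There is a simple graph $R$, with all edges inside $\Omega$, such that $\|R-R^\pi\|_1\ge tn/36$ for every permutation $\pi$ of the $n$ nodes that moves $t$ nodes of $\Omega$.
\end{lemma}

\begin{proof}
Choose $R$ uniformly at random. For $t\ge1$, there are at most $n^{2t}$ possibilities for the restriction of $\pi$ to $\Omega$; fix one. At least $t(|\Omega|-1)/2$ unordered pairs in $\Omega$ contain a moved node, and at most $t/2$ of them are mapped to themselves. This leaves at least $tn/6$ pairs. Since $\pi$ acts injectively on pairs, we can greedily select at least $tn/18$ of them so that no selected pair is the image of a selected pair.

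For the selected pairs, the events $R_{uv}\ne R_{\pi(u)\pi(v)}$ are independent and have probability $1/2$. By Hoeffding's inequality at least a quarter of them occur, except with probability at most $e^{-tn/144}$. Each event that occurs adds $2$ to $\|R-R^\pi\|_1$. Finally, $\sum_{t\ge1}n^{2t}e^{-tn/144}<1$.
\end{proof}

Take vectors $z_{j,s}\in\{0,1\}^N$, indexed by $(j,s)\in U$, at pairwise Hamming distance $N/2$. The rows of a Hadamard matrix provide such a family. Fix $2N$ nodes of $\Omega$, and define two graphs $A^0,B^0$ as follows.
\begin{enumerate}
\item[(1)] The adjacency vector from $(j,s)$ to the fixed nodes is $(z_{j,s},z_{j,s})$ in $A^0$ and $(z_{j,s},z_{j,s+1})$ in $B^0$.
\item[(2)] Distinct nodes $(j,s)$ and $(j,s')$ are adjacent in $A^0$ if $s-s'$ is odd, and in $B^0$ if $s-s'$ is even.
\end{enumerate}
There are no other edges. Then $A=R+A^0$ and $B=R+B^0$ are simple graphs.

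We claim that some optimal bijection fixes $\Omega$ pointwise. Suppose that $\pi$ moves $t$ nodes of $\Omega$. There is a permutation $\pi_0$ that fixes $\Omega$ pointwise and differs from $\pi$ on a set $W$ of at most $2t$ nodes. The matrices $A-B^\pi$ and $A-B^{\pi_0}$ agree outside the rows and columns of $W$. Since $R^{\pi_0}=R$, the matrix $R-R^\pi$ is supported on those rows and columns. All degrees in $A^0$ and $B^0$ are at most $3N$, so each of $A^0$, $(B^0)^\pi$ and $(B^0)^{\pi_0}$ has at most $12tN$ nonzero entries there. Lemma~\ref{le:rigid} now gives
\[
\|A-B^\pi\|_1\ge\|A-B^{\pi_0}\|_1+tn/36-48tN\ge\|A-B^{\pi_0}\|_1 ,
\]
which proves the claim.

Consider a bijection that fixes $\Omega$ pointwise. On the entries between $U$ and $\Omega$, node $(j,s)$ of $B$ costs $N$ if it is matched to $(j,s)$ or $(j,s+1)$ of $A$, and $2N$ otherwise. Fix $j$. If some node $(j,s)$ is of the second kind, it incurs an extra cost of $N=L^2$. If none is, injectivity forces all $L$ nodes to use the same shift. The parity of $s-s'$ is then preserved, and all $L^2-L$ ordered pairs of distinct nodes with this $j$ disagree. Therefore
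\[
n^2\hat\delta_1(A,B)\ge N^2+L(L^2-L).
\]

Now fix $\Omega$ pointwise and divide each node $(j,s)$ of $B$ equally between $(j,s)$ and $(j,s+1)$ of $A$. The entries between $U$ and $\Omega$ cost $N^2$ in total. An ordered pair of nodes of $B$ with the same $j$ is overlaid on an odd difference with weight $1/2$, so it costs $1/2$. Pairs with different $j$ cost nothing. Hence $n^2\delta_1(A,B)\le N^2+L^3/2$.

The two distances thus differ by at least $(L^3/2-L^2)/n^2$. Since $L^2>n/8000$, this is at least $cn^{-1/2}$ for large $n$. \qed

\end{document}
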